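\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\title[Sharp Exceptional Sets]{Sharp Exceptional Sets for Boundary Derivatives of Analytic Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\area}{\mathcal{L}^2}
\newcommand{\bdy}{\textup{bdy}}
\newcommand{\clos}{\textup{clos}}
\newcommand{\dist}{\textup{dist}}
\newcommand{\lip}{\textup{lip}}
\newcommand{\Lip}{\textup{Lip}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{abstract}
We study functions that are holomorphic on a bounded plane open set and satisfy a Lipschitz condition with exponent $\alpha\in(0,1)$, near a boundary point that carries a bounded point derivation of order $k$. In the little Lipschitz class, O'Farrell and Deterding obtained a Taylor expansion off a set of area density zero. We determine exactly which exceptional sets occur, for every $k$ and for both the little and the big class. The answer is a Wiener condition on a thickening of the set. It involves Newtonian capacity when one set must serve all the functions, and analytic capacity when the set may depend on the function. We also find the size of the Taylor remainder up to constant factors, and answer in the negative a question of O'Farrell about the ordinary derivative.
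\end{abstract}

\maketitle

\section{Introduction}
This paper takes up the study of boundary smoothness carried out in \cite{LO,O14,O16,D1}. Let $U\subset\C$ be a bounded open set, $b\in\bdy(U)$ and $0<\alpha<1$. The space $\Lip\alpha$ consists of the functions on $\C$ for which
$$\|f\|:=\sup|f|+\|f\|'<\infty,\qquad
\|f\|':=\sup_{z\ne w}\frac{|f(z)-f(w)|}{|z-w|^\alpha}.$$
In the subspace $\lip\alpha$, the last quotient tends uniformly to $0$ with $|z-w|$. We let $\Lambda$ be either $\lip\alpha$ (the \emph{little case}) or $\Lip\alpha$ (the \emph{big case}), and put
\begin{align*}
A&:=\{f\in\Lambda: f\text{ is holomorphic on }U\},\\
\cA&:=\{f\in A: f\text{ is holomorphic near }b\}.
\end{align*}

Let $k\ge1$. We say that $A$ \emph{admits a derivation of order $k$ at $b$} if $f\mapsto f^{(k)}(b)$ is a bounded functional on $\cA$. In the little case with $k=1$, this is the same as having a nonzero continuous point derivation at $b$. The criterion for it, due to Lord and O'Farrell \cite{LO}, is
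\begin{equation}\label{E:LO}
\sum_{n=0}^\infty 2^{(k+1)n}m_n<\infty,\qquad m_n:=M(A_n(b)\setminus U).
\end{equation}
Here $A_n(b)=\{z:2^{-n-1}\le|z-b|\le2^{-n}\}$, and $M$ is the lower Hausdorff content $M_*^{1+\alpha}$ in the little case and the content $M^{1+\alpha}$ in the big case.

When \eqref{E:LO} holds and $0\le j\le k$, the functional $f\mapsto f^{(j)}(b)/j!$ has a unique extension $\partial_j$ to $A$ that is continuous (weak-star continuous, in the big case). The objects we study are the Taylor remainder and its norm,
\begin{align*}
Rf(a)&:=f(a)-\sum_{j=0}^k(\partial_jf)(a-b)^j,\\
N(a)&:=\sup\{|Rf(a)|:f\in A,\ \|f\|\le1\}.
\end{align*}
For $k=1$, the relation $Rf(a)=o(|a-b|)$ says that the difference quotients of $f$ converge to $\partial_1f$.

O'Farrell proved this convergence for nontangential approach in \cite{O14}. For general $U$, the best previous results we know of are the following analogues of Wang's theorem \cite{W} on uniform rational approximation.

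\begin{theorem}\label{T:old}
In the little case, suppose $A$ admits a derivation of order $k$ at $b$.
\\
(1) \textup{(O'Farrell \cite{O16})} If $k=1$, there is a set $E\subset U$ of full area density at $b$ along which $Rf(a)=o(|a-b|)$ for every $f\in A$.
\\
(2) \textup{(Deterding \cite{D1})} For each $\epsilon>0$, the inequality $N(a)\le\epsilon|a-b|^k$ holds on a set of full area density at $b$.
\end{theorem}

O'Farrell also observed that his set $E$ satisfies
\begin{equation}\label{E:old}
\sum_n2^{(1+\alpha)n}C_{1+\alpha}(A_n(b)\setminus E)<\infty,
\end{equation}
where $C_s$ is the Riesz capacity for the kernel $|z|^{-s}$. He expected the theorem to extend to the big case.

We shall see that the right capacities are one-dimensional. They are the Newtonian capacity $C_1$ and the analytic capacity $\gamma\ge C_1$. Let $K[\rho]$ denote the closed $\rho$-neighbourhood of a compact set $K$. If $\Gamma$ is $C_1$ or $\gamma$, and $q>1$, we call a compact set $S$ \emph{$(\Gamma,q)$-thin at $b$} when
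$$\sum_{n=1}^\infty2^n\,\Gamma\bigl((S\cap A_n(b))[2^{-qn}]\bigr)<\infty.$$
Our main result is the following pair of theorems.

\begin{theorem}\label{T:main}
In either case, suppose $A$ admits a derivation of order $k$ at $b$.
\\
(1) There is a compact set $S$, which is $(C_1,k/\alpha)$-thin at $b$, such that
$$\lim_{a\to b,\ a\notin S}\frac{N(a)}{|a-b|^k}=0.$$
(2) For each $f\in A$ there is a compact set $S_f$, which is $(\gamma,k/\alpha)$-thin at $b$, such that
$$\lim_{a\to b,\ a\notin S_f}\frac{|Rf(a)|}{|a-b|^k}=0.$$
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $S$ be a compact set that accumulates at $b$ and is $(\Gamma,k/\alpha)$-thin there. Then there is a bounded open set $U\supset S\setminus\{b\}$, with $b\in\bdy(U)$, such that $A$ admits a derivation of order $k$ at $b$ in both cases, and the following holds as $a\to b$ in $S$.
\\
(1) If $\Gamma=C_1$, then $N(a)/|a-b|^k\to\infty$, in both cases.
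\\
(2) If $\Gamma=\gamma$, then $|Rf(a)|/|a-b|^k\to\infty$ for a single function $f\in\lip\alpha$ that is holomorphic on $U$.
\end{theorem}

Thus each thinness condition is necessary and sufficient for a compact set to be exceptional, in the corresponding sense, for some $U$. The condition in Theorem \ref{T:main}(1) is strictly stronger than the one in \eqref{E:old}, and the condition in (2) is strictly stronger again (see Section \ref{S:remarks}).

We also obtain new characterisations of the existence of a derivation.

\begin{corollary}\label{C:equiv}
Say that $f$ has an expansion along $E$ if $f(a)-P(a)=o(|a-b|^k)$ as $a\to b$ in $E$, for some polynomial $P$. In either case, the following are equivalent:
\\
(1) $A$ admits a derivation of order $k$ at $b$.
\\
(2) There is a set $E\subset U$ of full area density at $b$ along which every $f\in A$ has an expansion.
\\
(3) Every $f\in A$ has an expansion along some set of full area density at $b$, which may depend on $f$.
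\\
(4) There are radii $r_j\downarrow0$ such that every $f\in A$ has an expansion along the union of the circles $|a-b|=r_j$.
\end{corollary}

For a given $U$ we can compute $N(a)$ up to constants. Put
\begin{align*}
W(a)&:=\sum_{n:\ 2^{-n}\le|a-b|/2}2^nM(A_n(a)\setminus U),\\
\eta(r)&:=r+\sum_{n=0}^\infty\min\{1,2^nr\}\,2^{(k+1)n}m_n.
\end{align*}
By \eqref{E:LO} and dominated convergence, $\eta(r)\to0$ as $r\downarrow0$.

\begin{theorem}\label{T:norm}
In either case, suppose $A$ admits a derivation of order $k$ at $b$. Then for $0<|a-b|\le1/16$ we have
$$c\,N(a)\le W(a)+|a-b|^k\,\eta(|a-b|)\le C\,N(a),$$
where $c,C>0$ depend only on $\alpha$, $k$ and the diameter of $U$.
\end{theorem}

\begin{corollary}\label{C:approach}
Under the same assumption, let $E$ accumulate at $b$. In order that $Rf(a)=o(|a-b|^k)$ along $E$ for every $f\in A$, it is necessary and sufficient that, as $a\to b$ in $E$,
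\begin{align*}
W(a)&=O(|a-b|^k)\quad\text{in the little case},\\
W(a)&=o(|a-b|^k)\quad\text{in the big case}.
\end{align*}
\end{corollary}

In \cite[Section 6.2]{O16}, O'Farrell asked whether the existence of a derivation at $b$ is equivalent to the existence of a sequence $a_n\to b$ on which $f'(a_n)$ is bounded for each $f\in A$. It is not, although each individual derivative behaves well.

\begin{theorem}\label{T:deriv}
In either case:
\\
(1) There are $U$ and $b$ such that $A$ admits derivations of all orders at $b$, and yet for every sequence $a_n\to b$ in $U$ there is an $f\in A$ with $\sup_n|f'(a_n)|=\infty$.
\\
(2) If $A$ admits a derivation of order $1$ at $b$, then for each $f\in A$ there is a set $E\subset U$ of full area density at $b$ along which $f'(a)\to\partial_1f$.
\end{theorem}

The proofs in \cite{O14,O16,D1} represent the derivation by a measure on a product space. We decompose the function instead, using two classical devices: Vitushkin's localisation \cite{Vit}, and the covering of the singular set by squares that goes back to Dolzhenko \cite{Dol}. The statements about $\gamma$ depend on Tolsa's theorems \cite{T03,T14}, and the other statements do not. Wiener conditions with Newtonian capacity were found for uniform algebras in \cite{O74}, and capacitary weak-type inequalities were used to study the differentiability of potentials in \cite{CV,V}. A precursor of Theorem \ref{T:deriv}(1) for uniform algebras is \cite{O73}.

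Section \ref{S:prelim} fixes notation and deduces Corollary \ref{C:equiv} from Theorem \ref{T:main}. Section \ref{S:PT} contains the potential theory, including the minimax argument behind Theorem \ref{T:sharp}. Section \ref{S:CT} contains the estimates for analytic Lipschitz functions. The theorems are proved in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

\subsection{Conventions}
From now on $b=0$, $A_n=A_n(0)$ and $q=k/\alpha$. We write $\B(x,r)$ for a closed disc and $\area$ for area. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless we say otherwise, they depend only on $\alpha$ and $k$. Measures are complex Borel measures with compact support, and $\|\mu\|$ is the total variation. The Cauchy transform of $\mu$ is
$$\hat\mu(z):=\int\frac{d\mu(\zeta)}{\zeta-z},\qquad\text{so that}\quad\bar\partial\hat\mu=-\pi\mu.$$

\subsection{Contents}
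A \emph{gauge} is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$. The content $M^h(K)$ is the infimum of $\sum h(r_i)$ over the countable covers of $K$ by open discs of radii $r_i$. For $h(t)=t^s$ it is written $M^s(K)$. Frostman's lemma \cite[Chapter II]{Car} says that a compact set $K$ carries a positive measure $\mu$ with $\mu(\B(x,t))\le h(t)$ for all $x,t$, and $\|\mu\|\ge cM^h(K)$.

Call a gauge $h$ \emph{admissible} if $h(t)\le t^{1+\alpha}$ for all $t$ and, in the little case, $h(t)=o(t^{1+\alpha})$ as $t\downarrow0$. Call a measure $\mu$ \emph{admissible} if $\sup_x|\mu|(\B(x,t))$ satisfies these same bounds. In both cases, $M=\sup M^h$, taken over the admissible gauges. So $M$ is monotone and subadditive, and each compact $K$ carries a positive admissible measure of mass at least $cM(K)$. We call this a \emph{Frostman measure} for $K$.

The gauge $h_0(t)=\min\{t^2,t^{1+\alpha}\}$ is admissible, so $\area(K)\le\pi M(K)$ for compact $K\subset\B(0,1)$. Hence \eqref{E:LO} implies that $U$ has full area density at $0$.

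\subsection{Extensions}
The results of \cite{O16,D1} are phrased for functions defined only on $U$. Such a function extends to an element of $\Lambda$ with comparable norm (cf.\ \cite[Section 2.2]{O16}). By Theorem \ref{T:main} and Lemma \ref{L:thin} below, the numbers $\partial_jf$ depend only on $f|U$. So our statements, restricted to $a\in\clos(U)$, apply equally in that setting.

\subsection{Proof of Corollary \ref{C:equiv}}
\begin{proof}
Suppose (1) holds, and take $S$ from Theorem \ref{T:main}(1). By Lemma \ref{L:thin}, the set $U\setminus S$ has full area density at $0$, and $S$ misses arbitrarily small circles about $0$. This gives (2) and (4). Clearly (2) implies (3).

Suppose (3) or (4) holds. Then there is an infinite set $J$ of positive integers with the following property. For each $f\in A$ there are an integer $m$ and a polynomial $P$ of degree at most $k$, with coefficients bounded by $m$, such that
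$$\min_{A_n}|f-P|\le m2^{-kn}\qquad(n\in J).$$
Let $X$ be the norm closure of $\cA$, and let $X_m$ be the set of $f\in X$ for which a given $m$ works. Each $X_m$ is closed, since the polynomials allowed form a compact set. By Baire's theorem, some $X_m$ has an interior point in $X$.

If $f\in X_m\cap\cA$, then $f-P$ is holomorphic near $0$, and $|f(a)-P(a)|\le2^km|a|^k$ along a sequence tending to $0$. Hence $|f^{(k)}(0)|\le k!(2^k+1)m$. So the functional $f\mapsto f^{(k)}(0)$ is bounded on a nonempty open subset of $\cA$, and (1) follows.
\end{proof}

\section{Tools from Potential Theory}\label{S:PT}

\subsection{The Two Capacities}
Let $K$ be compact. Then $C_s(K)$ is the supremum of $\|\sigma\|$ over the positive measures $\sigma$ on $K$ with $|z|^{-s}*\sigma\le1$ on $\C$. The analytic capacity $\gamma(K)$ is the supremum of $\lim_{z\to\infty}|zg(z)|$ over the functions $g$ holomorphic off $K$ with $|g|\le1$ and $g(\infty)=0$.

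We treat $\Gamma=C_1$ and $\Gamma=\gamma$ together. Put $v(z)=1/|z|$ for the first and $v(z)=1/z$ for the second, and let
$$V\mu(a):=\int v(\zeta-a)\,d\mu(\zeta).$$
Both capacities are monotone and translation invariant, and
$$c\,\area(K)^{1/2}\le C_1(K)\le\gamma(K),\qquad cr\le\Gamma(\B(x,r))\le r.$$
For any finite family of compact sets,
\begin{equation}\label{E:semi}
\Gamma\Bigl(\bigcup K_i\Bigr)\le C\sum\Gamma(K_i).
\end{equation}
This is elementary for $C_1$, and is Tolsa's theorem \cite{T03} for $\gamma$. It gives $\Gamma(K)\le CM^1(K)$. It also gives
\begin{equation}\label{E:dilate}
\Gamma(K[t\rho])\le Ct^2\,\Gamma(K[\rho])\qquad(t\ge1),
\end{equation}
because $K[t\rho]$ is covered by $Ct^2$ translates of $K[\rho]$.

We need two weak-type inequalities, valid for all $\lambda>0$. If $\nu$ has a smooth density, then
\begin{equation}\label{E:weak}
\gamma(\{|\hat\nu|\ge\lambda\})\le C\|\nu\|/\lambda.
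\end{equation}
This is \cite[Proposition 4.16]{T14}, combined with the comparability of $\gamma$ and $\gamma_+$ from \cite{T03}. For any measure $\nu$,
\begin{equation}\label{E:CZ}
\area(\{a\notin\spt\nu:|\hat\nu'(a)|>\lambda\})\le C\|\nu\|/\lambda.
\end{equation}
This is the Calder\'on--Zygmund weak $(1,1)$ inequality for the kernel $z^{-2}$ \cite[Chapter II]{St}, applied to radial mollifications of $\nu$.

Finally, if $\sigma_{x,r}$ denotes normalised area measure on $\B(x,r)$, then
\begin{equation}\label{E:disc}
\int\frac{d\sigma_{x,r}(\zeta)}{|\zeta-y|}\le\frac{C}{r+|x-y|}\qquad(y\in\C).
\end{equation}

\subsection{Thin Sets}
\begin{lemma}\label{L:thin}
If $S$ is $(C_1,q)$-thin at $0$, then $S$ has area density zero at $0$, and is disjoint from arbitrarily small circles centred at $0$.
\end{lemma}
\begin{proof}
The first claim holds since $\area(S\cap A_n)\le C\,C_1(S\cap A_n)^2=o(4^{-n})$.

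Suppose $S$ meets all small circles about $0$. For large $n$, put $\rho=2^{-qn}$ and choose $x_j\in S$ with $|x_j|=2^{-n-1}+j\rho$, for $0\le j\le2^{-n-1}/\rho$. The measure $\sum_j\sigma_{x_j,\rho}$ has mass at least $2^{-n-1}/\rho$. By \eqref{E:disc}, its Newtonian potential at $y$ is at most
$$\sum_j\frac{C}{\rho+\bigl||x_j|-|y|\bigr|}\le\frac{Cn}{\rho}.$$
Thus $2^nC_1((S\cap A_n)[\rho])\ge c/n$ for all large $n$, contrary to thinness.
\end{proof}

\subsection{Measures with Large Potential}
To prove Theorem \ref{T:sharp} we need a measure that lives away from a given set, is not too concentrated, and has large potential on the set. We find it by duality, starting from the following estimate.

\begin{lemma}\label{L:outside}
Let $L$ be compact, and let $\sigma$ be a probability measure supported in the interior of $L$. If $|V\sigma|\le s$ off $L$, then $1\le Cs\,\Gamma(L)$.
\end{lemma}
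\begin{proof}
For $\gamma$ this is immediate from the definition. For $C_1$, let $d(x)=\dist(x,\C\setminus L)$, and let $d_0>0$ be the minimum of $d$ on $\spt\sigma$. Then $\sigma'=\int\sigma_{x,d(x)}\,d\sigma(x)$ is a probability measure on $L$. Given $y\in\C$, choose $y'\notin L$ with $|y-y'|\le d(y)+d_0$. For $x\in\spt\sigma$ we have
$$|x-y'|\le|x-y|+d(y)+d_0\le2|x-y|+2d(x).$$
So \eqref{E:disc} gives $V\sigma'(y)\le CV\sigma(y')\le Cs$, and the result follows.
\end{proof}

\begin{lemma}\label{L:dual}
Let $K\ne\emptyset$ be compact, $\rho>0$ and $\kappa=\Gamma(K[\rho])$. There is a measure $\nu$ such that
\begin{equation}\label{E:nu}
\dist(\spt\nu,K)\ge\rho,\quad\|\nu\|\le\kappa,\quad|\nu|(\B(x,t))\le t\ \text{ for all }x,t,
\end{equation}
and $\re V\nu\ge c$ on $K$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a probability measure on $K$, and put $u(\zeta)=\int v(\zeta-a)\,d\sigma(a)$, so that $|u|=|V\sigma|$. For $s>0$, consider the compact sets
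\begin{align*}
Z&=\{\zeta:\dist(\zeta,K)\ge\rho,\ |u(\zeta)|\ge s\},\\
Y&=\{\zeta:\rho\le\dist(\zeta,K)\le1/s\}.
\end{align*}
Then $Z\subset Y$. Lemma \ref{L:outside}, with $L=K[\rho]\cup Z$, and \eqref{E:semi} give
$$1\le C's\,(\kappa+M^1(Z))$$
with an absolute constant $C'$. Fix $s=1/(2C'\kappa)$. Then $M^1(Z)\ge\kappa$, and $Y$ does not depend on $\sigma$. By Frostman's lemma, $Z$ carries a positive measure $\tau$ with $\tau(\B(x,t))\le t$ and $c\kappa\le\|\tau\|\le\kappa$. The measure $\nu=(\bar u/|u|)\tau$ satisfies \eqref{E:nu}, and
$$\int V\nu\,d\sigma=\int|u|\,d\tau\ge s\|\tau\|\ge c.$$

The measures on $Y$ that satisfy \eqref{E:nu} form a convex weak-star compact set, since the growth condition may equally be tested on open discs. So do the probability measures on $K$. The form $\re\int V\nu\,d\sigma$ is affine and continuous in each variable, because its kernel is continuous on $Y\times K$. By the minimax theorem \cite{Sion}, one $\nu$ gives a value at least $c$ for all $\sigma$. Now take $\sigma$ to be a point mass.
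\end{proof}

\subsection{Passing to Discs}
\begin{lemma}\label{L:discs}
Let $K,\rho,\kappa$ be as in Lemma \ref{L:dual}. There are finitely many closed discs, disjoint from $K$ and of radii $s_i\le\rho$, and a measure $\mu$ on their union, admissible in the little case, such that
$$\sum_is_i^{1+\alpha}\le\rho^\alpha\kappa,\qquad\|\mu\|\le\rho^\alpha\kappa,\qquad\re V\mu\ge c\rho^\alpha\ \text{ on }K.$$
\end{lemma}
\begin{proof}
Take $\nu$ from Lemma \ref{L:dual}. Let $\delta=\theta\rho$, where $\theta\le1/4$ is a small absolute constant. Partition the plane into a grid of half-open squares $Q$ of side $\delta$, with centres $x_Q$. Then $|\nu|(Q)\le\delta$. For each $Q$ with $\nu(Q)\ne0$, take the disc with centre $x_Q$ and radius
$$s_Q=\tfrac14\bigl(\delta^\alpha|\nu(Q)|\bigr)^{1/(1+\alpha)}\le\delta/4,$$
and put $\mu=\delta^\alpha\sum_Q\nu(Q)\sigma_{x_Q,s_Q}$. The discs lie at distance at least $\rho-2\delta>0$ from $K$, and the first two inequalities hold.

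If $t\ge\delta$, then $|\mu|(\B(x,t))\le\delta^\alpha|\nu|(\B(x,3t))\le3t^{1+\alpha}$. If $t<\delta$, then $\B(x,t)$ meets a bounded number of the discs, and each contributes at most $(4s_Q)^{1+\alpha}\min\{1,t^2/s_Q^2\}\le16t^{1+\alpha}$. Since $\mu$ also has bounded density, $c\mu$ is admissible in the little case.

Let $a\in K$, $\zeta\in Q\cap\spt\nu$ and $\zeta'\in Q$. Then $|v(\zeta-a)-v(\zeta'-a)|\le4\delta/|\zeta-a|^2$. Hence, by \eqref{E:nu},
$$|\delta^{-\alpha}V\mu(a)-V\nu(a)|\le4\delta\int\frac{d|\nu|(\zeta)}{|\zeta-a|^2}\le\frac{8\delta}{\rho}=8\theta.$$
For small $\theta$ this gives the third inequality. Finally, replace $\mu$ by $c\mu$.
\end{proof}

\section{Cauchy Transforms and Localisation}\label{S:CT}

\subsection{Transforms of Admissible Measures}
The first lemma is standard.

\begin{lemma}\label{L:transform}
(1) If $\mu$ is admissible and supported in a disc of radius $r$, then $\hat\mu\in\Lambda$, $\|\hat\mu\|'\le C$ and $\sup|\hat\mu|\le Cr^\alpha$.
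\\
(2) For $n\ge0$, let $\mu_n$ be admissible and supported in $A_{n-1}(x)\cup A_n(x)\cup A_{n+1}(x)$. In the little case, assume that only finitely many $\mu_n$ are nonzero. Then $c\sum\mu_n$ is admissible.
\end{lemma}
\begin{proof}
(1) Put $H(t)=\sup_y|\mu|(\B(y,t))\le\min\{t,r\}^{1+\alpha}$. Then $|\hat\mu|\le\int_0^\infty H(t)t^{-2}dt\le Cr^\alpha$. Let $d=|z-w|$. If $t$ is the smaller of $|\zeta-z|$ and $|\zeta-w|$, the two Cauchy kernels differ by at most $\min\{2/t,d/t^2\}$. So
$$|\hat\mu(z)-\hat\mu(w)|\le C\int_0^\infty\min\{1,d/t\}\frac{H(t)}{t^2}\,dt\le Cd^\alpha.$$
In the little case the integral is $o(d^\alpha)$, by rescaling and dominated convergence.

(2) Fix a disc $\B(y,t)$. The $\mu_n$ with $2^{-n}\le16t$ have total mass at most $Ct^{1+\alpha}$. If the disc meets the support of any other $\mu_n$, then $2^{-n}$ is comparable to $|y-x|$, which allows only a bounded number of $n$.
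\end{proof}

\subsection{Localisation}
For compact $K$, let $\cG(K)$ be the set of $g\in\Lambda$ that are holomorphic off $K$, vanish at $\infty$, and have $\|g\|'\le1$.

For a test function $\phi$, Vitushkin's operator is
$$T_\phi f(z):=\phi(z)f(z)+\frac1\pi\int\frac{f(\zeta)\,\bar\partial\phi(\zeta)}{\zeta-z}\,d\area(\zeta).$$
It annihilates constants, and $\bar\partial T_\phi f=\phi\,\bar\partial f$. Suppose $\spt\phi\subset\B(x,r)$ and $|\nabla\phi|\le C/r$. If $f\in\Lambda$ is holomorphic off a closed set $F$ and $\|f\|'\le1$, then
\begin{equation}\label{E:local}
c\,T_\phi f\in\cG(F\cap\spt\phi),\qquad\sup|T_\phi f|\le Cr^\alpha.
\end{equation}
Indeed, we may assume $f(x)=0$. Then $|f|\le r^\alpha$ on $\B(x,r)$, so $\phi f\in\Lambda$ has seminorm at most $C$. The second term is the transform of a measure on $\B(x,r)$ with density at most $Cr^{\alpha-1}$, and Lemma \ref{L:transform}(1) applies to it.

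Fix a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge1$. For $n\in\Z$ put
$$\psi_n(z)=\psi(2^nz),\qquad\phi_n=\psi_n-\psi_{n+1}.$$
Then $0\le\phi_n\le1$, $\spt\phi_n\subset A_n\cup A_{n+1}$ and $|\nabla\phi_n|\le C2^n$.

\subsection{Estimates for $\cG(K)$}
The next lemma is the source of all our upper bounds. Parts (3) and (4) are where content of dimension $1+\alpha$ is exchanged for capacity of dimension $1$.

\begin{lemma}\label{L:key}
Let $K$ and $S$ be compact, $g\in\cG(K)$ and $\lambda>0$.
\\
(1) $|g(a)|\le CM(K)/\dist(a,K)$ for $a\notin K$.
\\
(2) $|g(a)|\le C\sum_{n\in\Z}2^nM(K\cap A_n(a))$ for all $a$.
\\
(3) If at each point of $S$ some member of $\cG(K)$ has modulus greater than $\lambda$, then $C_1(S)\le CM(K)/\lambda$.
\\
(4) If $|g|>\lambda$ on $S$, then $\gamma(S)\le CM(K)/\lambda$.
\\
(5) If $\lambda\le1$, then $\area(\{a\in\B(0,1)\setminus K:|g'(a)|>\lambda\})\le CM(K)/\lambda$.
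\end{lemma}
\begin{proof}
Put
$$\omega(t)=\sup_{0<|z-w|\le t}\frac{|g(z)-g(w)|}{|z-w|^\alpha},\qquad h_g(t)=t^{1+\alpha}\omega(t).$$
The function $\omega$ is nondecreasing and continuous for $t>0$, and $\omega(2t)\le2\omega(t)$. Let $h$ be an admissible gauge with $h\ge\max\{h_0,h_g\}$; this maximum is itself one. Let $\epsilon>0$.

A disc of radius $r$ is covered by $25$ closed dyadic squares of side at most $r$. Start from a nearly optimal finite cover of $K$ by discs, and keep only the maximal squares that meet $K$. We obtain a finite cover of $K$ by dyadic squares $Q$ with disjoint interiors, centres $x_Q$ and sides $\ell_Q$, such that
$$H:=\sum_Qh(\ell_Q)\le25M(K)+\epsilon.$$
As $\epsilon$ is arbitrary, it suffices to prove (1), (3), (4) and (5) with $H$ in place of $M(K)$.

Let $a$ lie on no dyadic grid line, and put $G(\zeta)=(g(\zeta)-g(a))/(\zeta-a)$. Complete the family $\{Q\}$ to a dyadic tiling of a large square centred at $0$. The integral of $G$ around each added tile is $0$, since $G$ is continuous on the tile and holomorphic inside it. The integral around the large square tends to $-2\pi ig(a)$ as that square grows. Hence
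\begin{equation}\label{E:squares}
g(a)=-\frac1{2\pi i}\sum_Q\int_{\partial Q}\frac{g(\zeta)-g(a)}{\zeta-a}\,d\zeta.
\end{equation}

On $Q$ we have $|g-g(x_Q)|\le h(\ell_Q)/\ell_Q$. If $|a-x_Q|\ge\ell_Q$, we may replace $g(a)$ by $g(x_Q)$ in the integral over $\partial Q$, which is therefore at most $Ch(\ell_Q)/|a-x_Q|$ in modulus. If $|a-x_Q|<\ell_Q$, then $|G(\zeta)|\le2\omega(\ell_Q)|\zeta-a|^{\alpha-1}$ on $\partial Q$, and we get the bound $Ch(\ell_Q)/\ell_Q$. Thus
\begin{equation}\label{E:major}
|g(a)|\le C\sum_Q\frac{h(\ell_Q)}{\ell_Q+|a-x_Q|},
\end{equation}
and by continuity this holds for every $a\in\C$. Formula \eqref{E:squares} also shows that
\begin{equation}\label{E:split}
g=\hat\nu+e\quad\text{almost everywhere},
\end{equation}
where
$$d\nu=-\frac1{2\pi i}\sum_Q(g-g(x_Q))\,d\zeta|_{\partial Q},\qquad
e=\sum_Q(g-g(x_Q))\mathbf 1_Q.$$
Note that $\|\nu\|\le H$.

\smallskip
(1) follows from \eqref{E:major}, because $\dist(a,K)\le\ell_Q+|a-x_Q|$.

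(2) By Liouville's theorem, $g=T_{\psi_m(\cdot-a)}g$ when $m$ is sufficiently negative. So \eqref{E:local} gives $g=\sum_{n\ge m}T_{\phi_n(\cdot-a)}g$, with uniform convergence. Apply (1) to each term.

(3) By compactness, finitely many members $g_i$ of $\cG(K)$ serve for all points of $S$. Take $h$ to be the maximum of $h_0$ and the $h_{g_i}$. Then \eqref{E:major} holds for all the $g_i$ with the same squares, so
$$\lambda\le C\sum_Q\frac{h(\ell_Q)}{|a-x_Q|}\qquad(a\in S).$$
Integrating against a positive measure $\sigma$ on $S$ with $|z|^{-1}*\sigma\le1$, we get $\lambda\|\sigma\|\le CH$.

(4) Call $Q$ \emph{large} if $h(\ell_Q)/\ell_Q>\lambda/4$. The sides of the large squares have sum at most $4H/\lambda$. Let $D$ be the union of the discs $\B(x_Q,\ell_Q)$ over the large squares. If $\chi$ is a smooth probability density supported close enough to $0$, then $|g-g*\chi|\le\lambda/4$ everywhere and $|e*\chi|\le\lambda/4$ off $D$. By \eqref{E:split},
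$$S\subset D\cup\{|\widehat{\nu*\chi}|\ge\lambda/2\}.$$
Now \eqref{E:semi} and \eqref{E:weak} give $\gamma(S)\le CH/\lambda$.

(5) Since $h\ge h_0$, the squares meet $\B(0,1)$ in a set of area at most $\pi H$. Off the squares $g=\hat\nu$, and \eqref{E:CZ} applies.
\end{proof}

\subsection{A Single Annulus}
For $n\ge0$ and $p\ge4$, put
\begin{gather*}
K_n=(A_n\cup A_{n+1})\setminus U,\qquad e_n=2^{(k+1)n}(m_n+m_{n+1}),\\
\Omega_p=\{z:\tfrac38\,2^{-p}<|z|<\tfrac32\,2^{-p}\}\supset A_p.
\end{gather*}

\begin{lemma}\label{L:piece}
Let $g\in\cG(K_n)$, and let $P$ be its Taylor polynomial of degree $k$ at $0$. Then $|g^{(j)}(0)|\le C2^{(j-k)n}e_n$ for $0\le j\le k$, and on $\Omega_p$ we have
\begin{align*}
|g-P|&\le C2^{n-p}e_n2^{-kp}&&\text{if }n\le p-4,\\
|P|&\le Ce_n2^{-kp}&&\text{if }n\ge p-3,\\
|g|&\le Ce_n2^{-kp}&&\text{if }n\ge p+2.
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{L:key}(1), $|g|\le C2^{-kn}e_n$ on $\B(0,2^{-n-3})$. Cauchy's estimates give the bounds for $g^{(j)}(0)$, and hence the bound for $P$. They also give the bound for $g-P$, since $\Omega_p\subset\B(0,\frac34 2^{-n-3})$ when $n\le p-4$. If $n\ge p+2$, then $\dist(\Omega_p,K_n)\ge2^{-p-3}$, and we use Lemma \ref{L:key}(1) again.
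\end{proof}

\subsection{The Derivations}
We pause to construct the $\partial_j$. This also reproves the criterion \eqref{E:LO} in both cases.

Let $f\in A$ with $\|f\|\le1$. Put $f_n=T_{\phi_n}f$ and $f_*=f-T_{\psi_0}f$. By \eqref{E:local}, $cf_n\in\cG(K_n)$, and $f_*$ is bounded by $C$ and holomorphic for $|z|<1/2$. Moreover,
\begin{equation}\label{E:decomp}
f=f_*+\sum_{n\ge0}f_n.
\end{equation}
The partial sums $f-T_{\psi_n}f$ belong to $\cA$, are bounded in norm, and converge uniformly to $f$. On bounded subsets of $\Lip\alpha$, weak-star convergence is pointwise convergence, so $\cA$ is weak-star dense in $A$ in the big case. In the little case it is norm dense \cite{LO}.

Suppose \eqref{E:LO} holds. By Lemma \ref{L:piece}, for $0\le j\le k$ the series
$$\partial_jf:=\frac1{j!}\Bigl(f_*^{(j)}(0)+\sum_{n\ge0}f_n^{(j)}(0)\Bigr)$$
converges uniformly on the unit ball of $A$. Its partial sums equal $-\frac1\pi\int f\,\zeta^{-j-1}\bar\partial\psi_n\,d\area$. Thus $\partial_j$ is bounded, and weak-star continuous in the big case. If $f\in\cA$, then $f_n=0$ for large $n$, so $\partial_jf=f^{(j)}(0)/j!$.

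Conversely, suppose $A$ admits a derivation of order $k$. Let $\mu_n$ be a Frostman measure for $A_n\setminus U$, and let $f$ be the Cauchy transform of $(\zeta/|\zeta|)^{k+1}\sum_{n=0}^l\mu_n$. By Lemma \ref{L:transform}, $f\in\cA$ and $\|f\|\le C$. Since $f^{(k)}(0)\ge c\sum_{n=0}^l2^{(k+1)n}m_n$, we obtain \eqref{E:LO}.

\subsection{The Local Part of the Remainder}
Assume \eqref{E:LO}. For $p\ge4$, put
$$\eta_p=\eta(2^{-p}),\qquad L_p=(A_{p-3}\cup\dots\cup A_{p+2})\setminus U.$$
Then
\begin{equation}\label{E:Lp}
\sum_p2^{(k+1)p}M(L_p)<\infty,\qquad2^{(k+1)p}M(L_p)\le C\eta_p.
\end{equation}

\begin{lemma}\label{L:remainder}
There is a constant $\beta=\beta(\alpha,k)$ with the following property. For $f\in A$ with $\|f\|\le1$ and $p\ge4$, there is $g_p\in\cG(L_p)$ such that $Rf-\beta g_p$ is holomorphic on $\Omega_p$ and
$$|Rf-\beta g_p|\le\beta\eta_p2^{-kp}\quad\text{on }\Omega_p.$$
\end{lemma}
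\begin{proof}
Define $g_p$ by $\beta g_p=\sum_{n=p-3}^{p+1}f_n$. For large $\beta$ it belongs to $\cG(L_p)$. The other terms of \eqref{E:decomp} are holomorphic on $\Omega_p$. We have $Rf=Rf_*+\sum Rf_n$, and $|Rf_*|\le C2^{-(k+1)p}$ on $\Omega_p$. So Lemma \ref{L:piece} gives
$$|Rf-\beta g_p|\le C2^{-kp}\Bigl(2^{-p}+\sum_{n\ge0}\min\{1,2^{n-p}\}e_n\Bigr)\le C\eta_p2^{-kp}$$
on $\Omega_p$, with $C$ independent of $\beta$. Take $\beta\ge C$.
\end{proof}

\section{Proofs of the Theorems}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}}
For part (1), let $\Phi=N$ and $\Gamma=C_1$. For part (2), assume $\|f\|\le1$, and let $\Phi=|Rf|$ and $\Gamma=\gamma$. In both parts $\Phi$ is continuous, since the remainders of the functions in the unit ball are equicontinuous on bounded sets.

By \eqref{E:Lp}, we can choose $\lambda_p\in(0,1]$ tending to $0$ so slowly that
$$\sum_p\lambda_p^{-1-2/\alpha}\,2^{(k+1)p}M(L_p)<\infty.$$
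Put
$$S_p=\{a\in A_p:\Phi(a)\ge\beta(\eta_p+3\lambda_p)2^{-kp}\},\qquad S=\{0\}\cup\bigcup_{p\ge4}S_p.$$
Then $S$ is compact, and $\Phi(a)=o(|a|^k)$ off $S$. It remains to show that $S$ is $(\Gamma,q)$-thin.

Let $a\in S_p$. By Lemma \ref{L:remainder}, some $g\in\cG(L_p)$ has $|g(a)|>2\lambda_p2^{-kp}$. In part (2), the one function $g=g_p$ does this for all $a\in S_p$. Since $\|g\|'\le1$, we have $|g|>\lambda_p2^{-kp}$ on $\B(a,\rho_p)$, where $\rho_p=\lambda_p^{1/\alpha}2^{-qp}$. Part (3) or part (4) of Lemma \ref{L:key} now gives
$$\Gamma(S_p[\rho_p])\le C\lambda_p^{-1}2^{kp}M(L_p).$$
By \eqref{E:dilate},
$$2^p\,\Gamma(S_p[2^{-qp}])\le C\lambda_p^{-1-2/\alpha}\,2^{(k+1)p}M(L_p),$$
which is summable. Finally, $S\cap A_n\subset S_{n-1}\cup S_n\cup S_{n+1}$ for $n\ge5$. So \eqref{E:semi} and \eqref{E:dilate} show that $S$ is $(\Gamma,q)$-thin.
\qed

\subsection{Proof of Theorem \ref{T:norm}}\label{SS:norm}
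Let $a\in A_p$ with $p\ge4$, so that $\eta(|a|)$ is comparable to $\eta_p$. By Lemma \ref{L:key}(2) and \eqref{E:Lp}, each $g\in\cG(L_p)$ has
$$|g(a)|\le CW(a)+C2^pM(L_p)\le CW(a)+C\eta_p2^{-kp}.$$
Together with Lemma \ref{L:remainder}, this gives the upper bound for $N(a)$.

Let $\mu$ be admissible, with support in $\B(0,1)\setminus(U\cup\{0\})$. Then $\hat\mu\in\cA$, $\|\hat\mu\|\le C$, and
\begin{equation}\label{E:kernel}
R\hat\mu(a)=\int\frac{a^{k+1}}{\zeta^{k+1}(\zeta-a)}\,d\mu(\zeta).
\end{equation}
Multiplication by a unimodular Borel function preserves admissibility, so
\begin{equation}\label{E:lower}
N(a)\ge c\int\frac{|a|^{k+1}}{|\zeta|^{k+1}|\zeta-a|}\,d|\mu|(\zeta).
\end{equation}
By Lemma \ref{L:transform}(2), we may apply this to finite sums of Frostman measures on concentric annuli.

First use the sets $A_n(a)\setminus U$ with $2^{-n}\le|a|/2$. On these the integrand is at least $c2^n$, so $N(a)\ge cW(a)$. Next use the sets $A_n\setminus U$ with $n\ge0$. On these the integrand is at least $\frac12|a|^k2^{(k+1)n}\min\{1,2^n|a|\}$, so $N(a)\ge c|a|^k(\eta(|a|)-|a|)$. Lastly, a test function equal to $z^{k+1}$ on $U\cup\B(0,1)$ shows that $N(a)\ge c|a|^{k+1}$, where $c$ now depends also on the diameter of $U$. Adding the three estimates gives the lower bound.
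\qed

\subsection{Proof of Corollary \ref{C:approach}}
Consider the little case. The functionals $f\mapsto Rf(a)/a^k$ tend to $0$ on the dense subspace $\cA$. By the Banach--Steinhaus theorem, they tend to $0$ on all of $A$ along a sequence if and only if their norms are bounded along it. Now apply Theorem \ref{T:norm}.

In the big case, sufficiency is immediate from Theorem \ref{T:norm}. For necessity, suppose $W(a_j)\ge\delta|a_j|^k$, where $\delta>0$, $a_j\in E\cap A_{p_j}$, $p_1\ge4$ and $p_{j+1}\ge p_j+4$. The preceding proof supplies admissible measures $\mu_j$ on $\B(a_j,|a_j|/2)\setminus U$ with $|R\hat\mu_j(a_j)|\ge c\delta|a_j|^k$. These lie in $A_{p_j-1}\cup A_{p_j}\cup A_{p_j+1}$, so admissibility gives
$$\|\mu_j\|\le m_{p_j-1}+m_{p_j}+m_{p_j+1}.$$
By Lemma \ref{L:transform}, the series $f=\sum\hat\mu_j$ converges uniformly, with partial sums bounded in norm. So $f\in A$, and $Rf=\sum R\hat\mu_j$ by weak-star continuity.

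If $i\ne j$ and $\zeta\in\spt\mu_j$, then $|\zeta-a_i|\ge\frac12\max\{|\zeta|,|a_i|\}$. By \eqref{E:kernel},
\begin{align*}
\sum_{j\ne i}|R\hat\mu_j(a_i)|&\le C|a_i|^k\sum_j\min\{1,2^{p_j-p_i}\}2^{(k+1)p_j}\|\mu_j\|\\
&\le C|a_i|^k\eta_{p_i}.
\end{align*}
Hence $\liminf|Rf(a_i)|/|a_i|^k\ge c\delta>0$.
\qed

\subsection{Proof of Theorem \ref{T:sharp}}
We begin by constructing $U$. Put $X_n=S\cap(A_{n-1}\cup\dots\cup A_{n+2})$. By thinness, \eqref{E:semi} and \eqref{E:dilate}, the series $\sum2^n\Gamma(X_n[2^{-qn}])$ converges. Choose $t_n\ge1$ tending to $\infty$ so slowly that it still converges after its terms are multiplied by $t_n^3$. Put
$$\rho_n=t_n2^{-qn},\qquad\kappa_n=\Gamma(X_n[\rho_n]).$$
Then $\rho_n^\alpha=t_n^\alpha2^{-kn}$, and \eqref{E:dilate} gives
\begin{equation}\label{E:kappa}
\sum_nt_n2^n\kappa_n<\infty.
\end{equation}

If $X_n\ne\emptyset$, apply Lemma \ref{L:discs} to $X_n$ and $\rho_n$. Let $\mu_n$ be the resulting measure, and let $D_n$ be the union of those resulting discs that meet $A_n\cup A_{n+1}$. Their radii are at most $\rho_n\le C\kappa_n=o(2^{-n})$. If $X_n=\emptyset$, put $\mu_n=0$ and $D_n=\emptyset$.

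There is thus an $n_0\ge4$ such that $D_n\subset A_{n-1}\cup\dots\cup A_{n+2}$ for $n\ge n_0$. Since $D_n$ misses $X_n$, it then misses $S$. Take an open disc $\Delta$ containing $S\cup\B(0,1)$, and define
$$U=\Delta\setminus\Bigl(\{0\}\cup\bigcup_{n\ge n_0}D_n\Bigr).$$
This set is open and contains $S\setminus\{0\}$, so $0\in\bdy(U)$. Also
$$\sum_n2^{(k+1)n}M^{1+\alpha}(D_n)\le\sum_nt_n^\alpha2^n\kappa_n<\infty,$$
so \eqref{E:LO} holds in both cases. The functionals $\partial_j$ of the big case extend those of the little case, so from here on we work in the little case.

\smallskip
For $n\ge n_0$ put $\tau_n=t_n^{-\alpha/2}\phi_n\mu_n$. This is an admissible measure on $K_n$. Since $|\phi_n(\zeta)-\phi_n(a)|\le C2^n|\zeta-a|$, we have
$$|V(\phi_n\mu_n)(a)-\phi_n(a)V\mu_n(a)|\le C2^n\|\mu_n\|\le C2^n\rho_n^\alpha\kappa_n.$$
If $a\in S$ and $\phi_n(a)\ne0$, then $a\in X_n$, so $\re V\mu_n(a)\ge c\rho_n^\alpha$. Therefore
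$$\re V\tau_n(a)\ge2^{-kn}\bigl(c\,t_n^{\alpha/2}\phi_n(a)-Ct_n2^n\kappa_n\bigr)\qquad(a\in S).$$
For large $p$ put $\tau^{(p)}=\sum_{n=p-3}^{p+1}\tau_n$. On $A_p$ we have $\sum_{n=p-3}^{p+1}\phi_n=1$. So \eqref{E:kappa} yields
\begin{equation}\label{E:blow}
2^{kp}\re V\tau^{(p)}(a)\to+\infty\quad\text{as }p\to\infty,
\end{equation}
uniformly for $a\in S\cap A_p$.

\smallskip
Suppose $\Gamma=C_1$. Apply \eqref{E:lower} to the admissible measure $\tau^{(p)}/5$. For $a\in A_p$ this gives
$$N(a)\ge c\int\frac{d|\tau^{(p)}|(\zeta)}{|\zeta-a|}\ge c\re V\tau^{(p)}(a),$$
and (1) follows from \eqref{E:blow}.

Suppose $\Gamma=\gamma$. By Lemma \ref{L:transform},
$$\Bigl\|\sum_{n=i}^j\hat\tau_n\Bigr\|\le C\sup_{n\ge i}t_n^{-\alpha/2}.$$
So $f=\sum_{n\ge n_0}\hat\tau_n$ converges in $\lip\alpha$ and belongs to $A$, and $Rf=\sum R\hat\tau_n$. Since $c\hat\tau_n\in\cG(K_n)$, Lemma \ref{L:piece} gives
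$$|Rf-V\tau^{(p)}|\le C\eta_p2^{-kp}\quad\text{on }A_p.$$
Now (2) follows from \eqref{E:blow}.
\qed

\subsection{Proof of Theorem \ref{T:deriv}}
(1) For $n\ge1$ let $w_n=2^{-n^2}$. Choose $\delta_n>0$ so small that
$$s_n:=(w_n\delta_n^2)^{1/(1+\alpha)}\le\frac{\delta_n}4,\qquad
w_n\log\frac{2^{-n}}{200\,\delta_n}\ge n.$$
Let $Z_n$ be the set of $x\in\delta_n(\Z+i\Z)$ with $\B(x,\delta_n)\subset A_n$. Form $U$ by deleting from $\{0<|z|<1\}$ all the discs $\B(x,s_n)$ with $x\in Z_n$ and $n\ge1$. Then $m_n\le Cw_n$ for $n\ge1$, so \eqref{E:LO} holds for every $k$.

Put $\mu_n=s_n^{1+\alpha}\sum_{x\in Z_n}\sigma_{x,s_n}$. A disc of radius $t\ge\delta_n$ has $\mu_n$-measure at most $Cw_n\min\{t^2,1\}$. A disc of radius $t<\delta_n$ has measure at most $Cs_n^{1+\alpha}\min\{1,t^2/s_n^2\}$. So $c\mu_n$ is admissible in both cases.

Let $a\in A_n\cap U$. For $100\delta_n\le t\le2^{-n-1}$, the set $A_n\cap\B(a,t)$ contains a disc of radius $t/4$, so $\mu_n(\B(a,t))\ge cw_nt^2$. Let $f$ be the Cauchy transform of $(\zeta-a)^2|\zeta-a|^{-2}\mu_n$. Then $f\in A$, $\|f\|\le C$, and
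$$f'(a)=\int\frac{d\mu_n(\zeta)}{|\zeta-a|^2}=2\int_0^\infty\frac{\mu_n(\B(a,t))}{t^3}\,dt\ge cn.$$
Thus the norm of $f\mapsto f'(a)$ tends to $\infty$ as $a\to0$ in $U$. The Banach--Steinhaus theorem gives (1).

\smallskip
(2) Let $k=1$ and $\|f\|\le1$, and take $g_p$ from Lemma \ref{L:remainder}. Cauchy's estimate for $Rf-\beta g_p$ on $\Omega_p$ gives
$$|f'-\partial_1f-\beta g_p'|\le C\eta_p\quad\text{on }A_p\cap U.$$
By \eqref{E:Lp}, there are $\lambda_p\in(0,1]$ with $\lambda_p\to0$ and $4^pM(L_p)/\lambda_p\to0$. By Lemma \ref{L:key}(5), the set $\{a\in A_p\cap U:|g_p'(a)|>\lambda_p\}$ has area $o(4^{-p})$. Removing these sets from $U$ leaves the required $E$.
\qed

\section{Remarks}\label{S:remarks}

\subsection{}
Comparing kernels gives $C_{1+\alpha}(K)\le C2^{-\alpha n}C_1(K)$ for compact $K\subset A_n$. So a $(C_1,q)$-thin set satisfies the condition that \eqref{E:old} places on $\C\setminus E$. The converse fails. The discs $\B(\frac34 2^{-n},2^{-n}/(4n))$, together with $0$, satisfy that condition, but do not form a $(C_1,q)$-thin set.

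\subsection{}
The two parts of Theorem \ref{T:main} describe different classes of sets. Let $K$ be a circle of radius $r$, and let $\rho\le r/2$. Arc length on $K$ has Newtonian potential at least $c\log(r/\rho)$ on $K[\rho]$, so Fubini's theorem gives $C_1(K[\rho])\le Cr/\log(r/\rho)$. On the other hand, $\gamma(K)=r$. Thus
$$S=\{0\}\cup\bigcup_{j\ge1}\{z:|z|=2^{-j^2}\}$$
is $(C_1,q)$-thin and is not $(\gamma,q)$-thin. Every path tending to $0$ in $\C\setminus\{0\}$ crosses all but finitely many of these circles. By Theorem \ref{T:sharp}(1) and the Banach--Steinhaus theorem, a bounded point derivation may therefore exist even though no path to $b$ gives bounded difference quotients for all $f\in A$.

\subsection{}
O'Farrell's question still has a negative answer if the sequence may depend on $f$. That weaker condition is necessary, by Theorem \ref{T:deriv}(2), but it is not sufficient.

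To see this, let $\theta=(1-\alpha)/(1+\alpha)$, and delete from $\{0<|z|<2\}$ the discs $\B(\frac34 2^{-n},2^{-(1+\theta)n})$ for all large $n$. Then $m_n$ is comparable to $4^{-n}$ for large $n$, so there is no derivation of order $1$ at $0$. Let $f\in A$, and allow constants to depend on $f$. By \eqref{E:decomp}, Lemma \ref{L:key}(1) and Cauchy's estimate, $|f'(a)|\le Cp$ when $|a|=2^{-p}$ and $p\ge4$.

Suppose $|f'(a)|\to\infty$ as $a\to0$ in $U$. Then $u=1/f'$ is holomorphic on $U$ near $0$ and tends to $0$ there. Apply Cauchy's formula to $u(z)/z$ on the region between two circles $|z|=2^{-l}$ and $|z|=2^{-m}$, outside the doubled discs. Fix $l$ large and let $m\to\infty$. For $|a|=2^{-p}$ and $p>l$, we obtain
$$|u(a)/a|\le C+C\sum_n2^{-\theta n}\min\{2^n,2^p\}\le C2^{(1-\theta)p}.$$
So $|f'(a)|\ge c2^{\theta p}$, a contradiction. Hence each $f'$ is bounded along some sequence tending to $0$.

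\begin{thebibliography}{99}

\bibitem{Car} L. Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem{CV} J. Cuf\'{\i} and J. Verdera, Differentiability properties of Riesz potentials of finite measures and non-doubling Calder\'on--Zygmund theory, arXiv:1605.03388.

\bibitem{D1} S. Deterding, An approximate Taylor theorem for analytic Lipschitz functions, arXiv:2408.02522.

\bibitem{Dol} E. P. Dolzhenko, The removability of singularities of analytic functions (Russian), Uspekhi Mat. Nauk 18:4 (1963), 135--142.

\bibitem{LO} D. J. Lord and A. G. O'Farrell, Boundary smoothness properties of Lip$\,\alpha$ analytic functions, J. Anal. Math. 63 (1994), 103--119.

\bibitem{O73} A. G. O'Farrell, An isolated bounded point derivation, Proc. Amer. Math. Soc. 39 (1973), 559--562.

\bibitem{O74} A. G. O'Farrell, Density of parts of algebras on the plane, Trans. Amer. Math. Soc. 196 (1974), 403--414.

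\bibitem{O14} A. G. O'Farrell, Boundary smoothness of analytic functions, Anal. Math. Phys. 4 (2014), 131--144.

\bibitem{O16} A. G. O'Farrell, Derivatives at the boundary for analytic Lipschitz functions, Mat. Sb. 207:10 (2016), 119--140; arXiv:1605.05196.

\bibitem{Sion} M. Sion, On general minimax theorems, Pacific J. Math. 8 (1958), 171--176.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{T03} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, Acta Math. 190 (2003), 105--149.

\bibitem{T14} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.

\bibitem{V} J. Verdera, Capacitary differentiability of potentials of finite Radon measures, arXiv:1812.11419.

\bibitem{Vit} A. G. Vitushkin, The analytic capacity of sets in problems of approximation theory, Russian Math. Surveys 22:6 (1967), 139--200.

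\bibitem{W} J. L.-M. Wang, An approximate Taylor's theorem for $R(X)$, Math. Scand. 33 (1973), 343--358.

\end{thebibliography}

\end{document}
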